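\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}

\title[A short proof of the Groeneveld--Jansen criterion]{A short proof of the Groeneveld--Jansen criterion for the virial expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jansen's generalization of Groeneveld's criterion bounds the generating functional of $2$-connected graphs and the density expansions of all correlation functions, for inhomogeneous systems and pair potentials of either sign. We give a short proof of the full criterion. One white vertex is exempted from the removal test that defines the graphs. The resulting graphs can be enumerated both by deleting that vertex and by cutting them apart at it. This gives convolution identities, which we estimate directly. Set partitions, M\"obius inversion and resummation are not needed.\\

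\noindent\emph{Keywords}: virial expansion; $2$-connected graphs; correlation functions; Kirkwood--Salsburg equation.\\

\noindent\emph{Mathematics Subject Classification (2020)}: 82B05; 05A15.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The thermodynamic functions and correlation functions of a classical gas have expansions in powers of the density whose coefficients are sums over graphs. For the pressure and the chemical potential the graphs are $2$-connected. For the correlation functions they have white and black vertices, and no black vertex can be separated from the white ones by removing a single vertex~\cite{stell}. There are so many of these graphs that a convergence proof has to use cancellations among them.

Lebowitz and Penrose~\cite{lp} obtained convergence by inverting the activity expansion of the density. Their method has since been refined~\cite{nf} and extended to inhomogeneous systems~\cite{jkt}. A second line of work starts from the canonical ensemble~\cite{bpk,pt,kt}. Groeneveld~\cite{groeneveld} worked instead with recurrence relations for the graph sums themselves. Building on his approach, Jansen~\cite[Theorem~3]{jansen} proved an abstract criterion: a supersolution of a nonlinear Kirkwood--Salsburg equation dominates the density expansions. It is a counterpart of the criteria in~\cite{bfp,jk} for activity expansions.

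The proof in~\cite{jansen} removes a vertex from the graphs. What is left obeys an additional connectivity constraint, and this constraint is resolved by M\"obius inversion on the lattice of set partitions. The inversion is done once for $2$-connected graphs and once, after identifying the remaining white vertices, for correlation functions. The resulting sums over partitions are then resummed into a logarithmic and a geometric series.

In this note we prove the same theorem without these steps. We enlarge the class of graphs by allowing one white vertex, the root, to separate black vertices from the other white ones. Deleting the root then leaves no additional constraint. On the other hand, cutting at the root splits a graph of the larger class into a graph of the original class and an independent remainder. This gives three identities, each with a single sum over subsets (Proposition~\ref{prop:rec}). There is no need to solve them: once its denominator is cleared, the hypothesis of the criterion is exactly the inequality that closes an induction on the number of vertices.

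Several ingredients have appeared before. Deleting a root and turning its neighbors white is the classical Kirkwood--Salsburg recursion~\cite{penrose,mp}, which was applied to the present graphs in~\cite{jansen}. Truncation at a total number of vertices and comparison with a supersolution are familiar from activity expansions~\cite{bfp,jansen-gibbs,jk}. Splitting at an articulation point underlies Wheatley's algorithm for virial coefficients~\cite{wheatley}, and our identity~\eqref{eq:cut2} is a differentiated form of the exponential formula. Apart from~\cite{jansen}, the closest work is by Rebenko~\cite[Section~4]{rebenko}. He inserts a series into the Kirkwood--Salsburg equation of~\cite{bpk} with its denominator cleared, and finds a quadratic recurrence which, up to normalization, is the combination of our \eqref{eq:delete} and~\eqref{eq:cut1}. He outlines an induction that identifies its solution with a sum over graphs, and he refers to~\cite{jansen} for convergence criteria. Our contribution is the direct bijective proof of the identities from one class of graphs, and the short deduction of the whole criterion from them.

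Section~\ref{sec:main} states the theorem. Sections~\ref{sec:rec} and~\ref{sec:proof} contain the entire proof, which uses no result from the works above. Section~\ref{sec:hom} recalls how the known criteria for homogeneous systems follow.

\section{Main result}\label{sec:main}

Fix a measure space $(\X,\mathcal X,\rho)$. As is implicit in the use of product measures in~\cite{jansen}, we take $\rho$ to be $\sigma$-finite. Let $v:\X^2\to\R\cup\{\infty\}$ be measurable and symmetric, and put $f=\e^{-v}-1$.

Write $\X^*=\sqcup_{n\geq0}\X^n$ for the set of finite tuples, including the empty tuple $\varnothing$. The length of a tuple $\vy$ is $|\vy|$, and a comma denotes concatenation. We equip $\X^*$ with the measure $\lambda$ defined by
\[
 \int F(\vy)\,\lambda(\dd\vy)=F(\varnothing)+\sum_{n=1}^\infty\frac1{n!}\int_{\X^n}F(\vy)\,\rho^n(\dd\vy).
\]
For $q\in\X$ and $\vy\in\X^*$ we abbreviate
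\[
 f(q;\vy)=\prod_i f(q,y_i),\qquad b(q;\vy)=\prod_i\bigl(1+f(q,y_i)\bigr)\geq0 .
\]
Empty products equal $1$, and $0\cdot\infty=0$.

All graphs are finite and simple. If each vertex $i$ of $G$ carries a point $x_i\in\X$, the weight of $G$ is $w(G)=\prod_{\{i,j\}\in E(G)}f(x_i,x_j)$. We write $G-U$ for the graph left after deleting a set $U$ of vertices. A graph is \emph{$2$-connected} if it has at least two vertices and $G-U$ is connected whenever $\#U\leq1$. In particular, a single edge is $2$-connected.

Let $W$ and $B$ be disjoint finite sets of \emph{white} and \emph{black} vertices. For a graph $G$ on $W\cup B$ and a set $U$ of vertices, consider the property
\begin{equation}\label{eq:P}\tag{$\mathsf P_U$}
 \text{in $G-U$, every black vertex is joined to a white vertex by a path.}
\end{equation}
The class $\mathcal D(W,B)$ consists of the graphs that satisfy~\eqref{eq:P} for all $U$ with $\#U\leq1$. If $B=\varnothing$, it contains every graph on $W$; for $W=\varnothing$ this means the graph with no vertices. If $B\neq\varnothing$ and $\#W\leq1$, the class is empty, as the choice $U=W$ shows. This agrees with the convention for $\#W=1$ in~\cite{jansen}.

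Let $\psi(\vx;\vy)$ be the total weight of $\mathcal D(W,B)$ when the white vertices carry the entries of $\vx$ and the black vertices those of $\vy$. Let $D(\vx)$ be the total weight of the $2$-connected graphs whose vertices carry the entries of $\vx$, so that $D(\vx)=0$ for $|\vx|=1$. The series to be bounded are
\[
 \bar g(\vx)=\int|\psi(\vx;\vy)|\,\lambda(\dd\vy),\qquad
 \bar d(q)=\int|D(q,\vy)|\,\lambda(\dd\vy).
\]
Given a non-negative measurable function $m$ on non-empty tuples, set, for $q\in\X$ and $\vx\neq\varnothing$,
\begin{align*}
 Rm(q)&=\int_{\vy\neq\varnothing}|f(q;\vy)|\,m(\vy)\,\lambda(\dd\vy),\\
 Tm(q,\vx)&=b(q;\vx)\int|f(q;\vy)|\,m(\vx,\vy)\,\lambda(\dd\vy).
\end{align*}
In this notation, Jansen's nonlinear operator is
\[
 \mathbf Km(q)=1,\qquad \mathbf Km(q,\vx)=Tm(q,\vx)\sum_{k=0}^\infty\bigl(Rm(q)\bigr)^k .
\]

\begin{theorem}[{Jansen~\cite[Theorem~3]{jansen}}]\label{thm:main}
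Let $m:\sqcup_{s\geq1}\X^s\to[0,\infty)$ be measurable, with $Rm<1$ and $\mathbf Km\leq m$ pointwise. Then, for every non-empty tuple $\vx$ and every $q\in\X$,
\[
 \bar g(\vx)\leq m(\vx)<\infty,\qquad \bar d(q)\leq-\log\bigl(1-Rm(q)\bigr)<\infty .
\]
\end{theorem}

\noindent Since $Rm<1$, we may sum the geometric series and multiply by $1-Rm(q)$. The condition $\mathbf Km\leq m$ then reads
\begin{equation}\label{eq:hyp}
 1\leq m(q),\qquad Tm(q,\vx)+m(q,\vx)\,Rm(q)\leq m(q,\vx)\quad(\vx\neq\varnothing).
\end{equation}
This is the form in which we use it.

\section{Recurrence relations for rooted graphs}\label{sec:rec}

Let $I$ and $J$ be disjoint finite sets, possibly empty, that do not contain $0$. We consider graphs with white vertices $\{0\}\cup I$ and black vertices $J$, and we call $0$ the \emph{root}. Such a graph is \emph{admissible} if it satisfies~\eqref{eq:P} for all $U$ with $\#U\leq1$, except possibly for $U=\{0\}$. Putting the omitted condition back recovers both classes of Section~\ref{sec:main}:
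\begin{itemize}
\item[(A)] $G\in\mathcal D(\{0\}\cup I,J)$ if and only if $G$ is admissible and every vertex of $J$ is joined to $I$ in $G-\{0\}$.
\item[(B)] For $I=\varnothing$ and $J\neq\varnothing$, $G$ is $2$-connected if and only if $G$ is admissible and $G-\{0\}$ is connected.
\end{itemize}
For (B), note that if $0$ is the only white vertex and $0\notin U$, then~\eqref{eq:P} says that $G-U$ is connected.

Attach a point $x_i$ to each vertex $i$, and let $a(I;J)$ be the total weight of the admissible graphs. In particular $a(\varnothing;\varnothing)=1$. In this section we write sets of vertices in place of the tuples of points that they carry.

\begin{prop}\label{prop:rec}
For all $I$ and $J$ as above,
\begin{align}
 a(I;J)&=b(x_0;I)\sum_{L\subset J}f(x_0;L)\,\psi(I\cup L;J\setminus L),\label{eq:delete}\\
 a(I;J)&=\sum_{A\subset J}\psi(\{0\}\cup I;A)\,a(\varnothing;J\setminus A),\label{eq:cut1}\\
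 (\#J)\,a(\varnothing;J)&=\sum_{A\subset J}(\#A)\,D(\{0\}\cup A)\,a(\varnothing;J\setminus A).\label{eq:cut2}
\end{align}
\end{prop}

\begin{proof}
\emph{Deleting the root.} Let $G$ be a graph on $\{0\}\cup I\cup J$, let $L$ be the set of black neighbors of $0$, and let $U\subset I\cup J$. A path from a black vertex to a white vertex meets $I\cup L$ before it can meet $0$. Conversely, a path that avoids $0$ and ends in $L$ can be prolonged to $0$. So a black vertex is joined to a white vertex in $G-U$ if and only if it is joined to $I\cup L$ in $G-\{0\}-U$. For vertices of $L\setminus U$ this holds trivially. Therefore
\[
 G\text{ is admissible}\quad\Longleftrightarrow\quad G-\{0\}\in\mathcal D(I\cup L,J\setminus L).
\]
The edges between $0$ and $L$ have weight $f(x_0;L)$. The edges between $0$ and $I$ are unconstrained, and summing over them gives $b(x_0;I)$. This proves~\eqref{eq:delete}.

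\emph{Cutting at the root.} Say that $G$ \emph{splits along} $A\subset J$ if it has no edge between $I\cup A$ and $J\setminus A$. Such graphs correspond bijectively to pairs consisting of a graph $G_1$ on $\{0\}\cup I\cup A$ and a graph $G_2$ on $\{0\}\cup(J\setminus A)$, and $w(G)=w(G_1)w(G_2)$. The two pieces share only the white vertex $0$. Hence a path that starts at a black vertex and is stopped at its first white vertex stays in one piece. Thus~\eqref{eq:P} can be tested in each piece separately, and
\begin{equation}\label{eq:split}
 G\text{ is admissible}\quad\Longleftrightarrow\quad G_1\text{ and }G_2\text{ are admissible}.
\end{equation}

Sort the admissible graphs $G$ by the set of black vertices that are joined to $I$ in $G-\{0\}$. This set equals $A$ if and only if $G$ splits along $A$ and every vertex of $A$ is joined to $I$ in $G_1-\{0\}$. By~\eqref{eq:split} and~(A), the graphs with a given $A$ correspond to the pairs in which $G_1\in\mathcal D(\{0\}\cup I,A)$ and $G_2$ is admissible. This proves~\eqref{eq:cut1}.

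For $I=\varnothing$, fix $j\in J$ and sort instead by the vertex set of the component of $j$ in $G-\{0\}$. This set equals a given $A\ni j$ if and only if $G$ splits along $A$ and $G_1-\{0\}$ is connected. By~\eqref{eq:split} and~(B),
\[
 a(\varnothing;J)=\sum_{A\subset J:\ j\in A}D(\{0\}\cup A)\,a(\varnothing;J\setminus A).
\]
Summing over $j\in J$ gives~\eqref{eq:cut2}.
\end{proof}

\section{Proof of convergence by induction}\label{sec:proof}

We return to tuples and write $a_q(\vx;\vy)$ for $a(I;J)$ when $0$, $I$ and $J$ carry $q$, $\vx$ and $\vy$, respectively. Sums over subsets are integrated with the standard formula
\begin{equation}\label{eq:prod}
 \int\sum_{A\subset\{1,\ldots,|\vy|\}}F(\vy_A,\vy_{A^c})\,\lambda(\dd\vy)=\iint F(\vy,\vz)\,\lambda(\dd\vy)\lambda(\dd\vz),
\end{equation}
where $F\geq0$ is measurable and $\vy_A=(y_i)_{i\in A}$. It holds because, by Tonelli's theorem, the $\binom nk$ subsets of $\{1,\ldots,n\}$ of size $k$ all contribute the same integral, and $\frac1{n!}\binom nk=\frac1{k!\,(n-k)!}$.

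For $N\geq0$ and $\vx\neq\varnothing$, let
\[
 \bar g_N(\vx)=\int_{|\vx|+|\vy|\leq N}|\psi(\vx;\vy)|\,\lambda(\dd\vy)
\]
be the part of $\bar g(\vx)$ that comes from graphs with at most $N$ vertices in total.

\begin{prop}\label{prop:step}
For all $N\geq0$, $q\in\X$ and $\vx\neq\varnothing$,
\begin{gather}
 \int_{1\leq|\vy|\leq N}|a_q(\varnothing;\vy)|\,\lambda(\dd\vy)\leq R\bar g_N(q),\label{eq:R}\\
 \bar g_{N+1}(q,\vx)\leq T\bar g_N(q,\vx)+\bar g_N(q,\vx)\,R\bar g_N(q).\label{eq:step}
\end{gather}
\end{prop}

\begin{proof}
Take absolute values in~\eqref{eq:delete} and apply~\eqref{eq:prod}. This gives
\begin{multline}\label{eq:T}
 \int_{|\vx|+|\vy|\leq N}|a_q(\vx;\vy)|\,\lambda(\dd\vy)\\
 \leq b(q;\vx)\iint_{|\vx|+|\vy|+|\vz|\leq N}|f(q;\vy)|\,|\psi(\vx,\vy;\vz)|\,\lambda(\dd\vz)\lambda(\dd\vy)
 =T\bar g_N(q,\vx).
\end{multline}
For $I=\varnothing$ and $J\neq\varnothing$, the term $L=\varnothing$ in~\eqref{eq:delete} vanishes, since $\mathcal D(\varnothing,J)$ is empty. The same computation therefore bounds the left side of~\eqref{eq:R} by $\int_{\vy\neq\varnothing}|f(q;\vy)|\,\bar g_N(\vy)\,\lambda(\dd\vy)=R\bar g_N(q)$.

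Next, isolate the term $A=J$ in~\eqref{eq:cut1}:
\[
 |\psi(q,\vx;\vy)|\leq|a_q(\vx;\vy)|+\sum_{A:\ A^c\neq\varnothing}|\psi(q,\vx;\vy_A)|\,|a_q(\varnothing;\vy_{A^c})|.
\]
Integrate over all $\vy$ with $|\vx|+|\vy|\leq N$. The left side becomes $\bar g_{N+1}(q,\vx)$, and the first term on the right is bounded by~\eqref{eq:T}. Every term of the sum has $1+|\vx|+\#A\leq N$ and $1\leq\#A^c\leq N$. By~\eqref{eq:prod} and~\eqref{eq:R}, the sum thus contributes at most $\bar g_N(q,\vx)\,R\bar g_N(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\bar g_0=0\leq m$. Suppose that $\bar g_N\leq m$. On tuples of length one, $\bar g_{N+1}(q)=1\leq m(q)$. On longer tuples, \eqref{eq:step}, the monotonicity of $T$ and $R$, and~\eqref{eq:hyp} give
\[
 \bar g_{N+1}(q,\vx)\leq Tm(q,\vx)+m(q,\vx)\,Rm(q)\leq m(q,\vx).
\]
Hence $\bar g_N\leq m$ for all $N$, and letting $N\to\infty$ yields $\bar g\leq m$.

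Now fix $q$ and put, for $n\geq1$,
\[
 r_n=\int_{|\vy|=n}|a_q(\varnothing;\vy)|\,\lambda(\dd\vy),\qquad d_n=\int_{|\vy|=n}|D(q,\vy)|\,\lambda(\dd\vy).
\]
By~\eqref{eq:R}, the series $r(t)=\sum_{n\geq1}r_nt^n$ satisfies $r(1)\leq Rm(q)<1$. Isolating the term $A=J$ in~\eqref{eq:cut2} and applying~\eqref{eq:prod}, we find
\[
 nd_n\leq nr_n+\sum_{k=1}^{n-1}kd_k\,r_{n-k}.
\]
In particular every $d_n$ is finite. Multiply by $t^{n-1}$ and sum over $n\leq N$. For the polynomial $p_N(t)=\sum_{n=1}^Nd_nt^n$ this gives $p_N'\leq r'+r\,p_N'$ on $[0,1)$. Consequently
\[
 p_N(1)\leq\int_0^1\frac{r'(t)}{1-r(t)}\,\dd t=-\log\bigl(1-r(1)\bigr)\leq-\log\bigl(1-Rm(q)\bigr).
\]
Since $p_N(1)\to\bar d(q)$ as $N\to\infty$, the theorem follows.
\end{proof}

\begin{remark}
It matters that the truncation counts vertices of both colors, because the term $L=\varnothing$ in~\eqref{eq:delete} has as many black vertices as the left side. Proposition~9 in the arXiv version of~\cite{jansen} counts only black vertices and needs the same adjustment.
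\end{remark}

\section{Consequences for homogeneous systems}\label{sec:hom}

The functions $\bar g_N$ are symmetric, so in the induction step any entry of a tuple may serve as the root. For symmetric $m$, the proof therefore needs the second inequality in~\eqref{eq:hyp} for only one ordering $(q,\vx)$ of each tuple. This is the usual device for attractive potentials, and with it the applications in~\cite[Section~5]{jansen} carry over as follows.

Let $\X=\R^\nu$, let $\rho$ be $\varrho>0$ times Lebesgue measure, and let $v$ be translation invariant with $C=\int|f(0,y)|\,\dd y<\infty$. Assume stability: for some $B_0\geq0$ and all tuples, $\sum_{i<j}v(x_i,x_j)\geq-B_0|\vx|$. By averaging over the choice of the first entry, every tuple has an ordering $(q,\vx)$ with $b(q;\vx)\leq u:=\e^{2B_0}$. For $\kappa>0$ put
\[
 \mu=C\varrho\kappa,\qquad \Psi=\int\kappa^{|\vy|}\,|f(0;\vy)|\prod_{i<j}\bigl(1+f(y_i,y_j)\bigr)\,\lambda(\dd\vy).
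\]
The table lists the three weight functions used in~\cite{jansen}, the value of $Rm$, and a constant $\theta>0$ such that $Tm\leq\theta m$ for the chosen ordering. In the last row we assume $v\geq0$ and use $1+f\leq1$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 m(x_1,\ldots,x_s)&Rm&\theta&\text{condition }\theta+Rm\leq1\\ \hline
 \kappa^s&\e^\mu-1&u\e^\mu/\kappa&u\e^\mu\leq\kappa(2-\e^\mu)\\
 \kappa^{s-1}&(\e^\mu-1)/\kappa&u\e^\mu/\kappa&(1+u)\e^\mu-1\leq\kappa\\
 \kappa^{s-1}\prod_{i<j}(1+f(x_i,x_j))&(\Psi-1)/\kappa&\Psi/\kappa&2\Psi-1\leq\kappa
\end{array}
\]
In each row, the last condition implies $Rm<1$ and~\eqref{eq:hyp} for the chosen ordering; in the first row, $m(q)=\kappa\geq1$ follows from $\theta\leq1$. Both bounds of Theorem~\ref{thm:main} therefore hold. These are Theorems~4, 5 and~6 of~\cite{jansen}. They correspond to the criteria of Lebowitz and Penrose~\cite{lp} (for $u=1$), of Groeneveld~\cite{groeneveld}, and of Nguyen and Fern\'andez~\cite{nf}.

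\begin{thebibliography}{99}

\bibitem{bfp} R.~Bissacot, R.~Fern\'andez, and A.~Procacci, \emph{On the convergence of cluster expansions for polymer gases}, J. Stat. Phys. \textbf{139} (2010), 598--617.

\bibitem{bpk} N.~N. Bogolyubov, D.~Ya. Petrina, and B.~I. Khatset, \emph{Mathematical description of the equilibrium state of classical systems on the basis of the canonical ensemble formalism}, Theoret. and Math. Phys. \textbf{1} (1969), 194--212.

\bibitem{groeneveld} J.~Groeneveld, \emph{Estimation methods for Mayer's graphical expansions}, Proc. Kon. Nederl. Akad. Wetensch. Ser. B \textbf{70} (1967).

\bibitem{jansen-gibbs} S.~Jansen, \emph{Cluster expansions for Gibbs point processes}, Adv. Appl. Probab. \textbf{51} (2019), 1129--1178.

\bibitem{jansen} S.~Jansen, \emph{Revisiting Groeneveld's approach to the virial expansion}, J. Math. Phys. \textbf{62} (2021), 023302. Numbering refers to arXiv:2009.09211.

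\bibitem{jk} S.~Jansen and L.~Kolesnikov, \emph{Cluster expansions: Necessary and sufficient convergence conditions}, arXiv:2112.13134.

\bibitem{jkt} S.~Jansen, T.~Kuna, and D.~Tsagkarogiannis, \emph{Virial inversion and density functionals}, arXiv:1906.02322.

\bibitem{kt} T.~Kuna and D.~Tsagkarogiannis, \emph{Convergence of density expansions of correlation functions and the Ornstein--Zernike equation}, arXiv:1611.01716.

\bibitem{lp} J.~L. Lebowitz and O.~Penrose, \emph{Convergence of virial expansions}, J. Math. Phys. \textbf{5} (1964), 841--847.

\bibitem{mp} R.~A. Minlos and S.~K. Poghosyan, \emph{Estimates of Ursell functions, group functions, and their derivatives}, Theoret. and Math. Phys. \textbf{31} (1977), 408--418.

\bibitem{nf} T.~X. Nguyen and R.~Fern\'andez, \emph{Convergence of cluster and virial expansions for repulsive classical gases}, J. Stat. Phys. \textbf{179} (2020), 448--484.

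\bibitem{penrose} O.~Penrose, \emph{Convergence of fugacity expansions for fluids and lattice gases}, J. Math. Phys. \textbf{4} (1963), 1312--1320.

\bibitem{pt} E.~Pulvirenti and D.~Tsagkarogiannis, \emph{Cluster expansion in the canonical ensemble}, Comm. Math. Phys. \textbf{316} (2012), 289--306.

\bibitem{rebenko} A.~L. Rebenko, \emph{Virial expansions for correlation functions in canonical ensemble}, arXiv:2205.07095.

\bibitem{stell} G.~Stell, \emph{Cluster expansions for classical systems in equilibrium}, The Equilibrium Theory of Classical Fluids (H.~L. Frisch and J.~L. Lebowitz, eds.), Benjamin, New York, 1964.

\bibitem{wheatley} R.~J. Wheatley, \emph{Calculation of high-order virial coefficients with applications to hard and soft spheres}, Phys. Rev. Lett. \textbf{110} (2013), 200601.

\end{thebibliography}

\end{document}
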